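\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\td}{td}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\let\le\leqslant
\let\ge\geqslant

\title{A trichotomy for faithful universal graphs\\ of minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek recently studied how large a graph from a minor-closed class must be in order to contain all $n$-vertex graphs of that class as subgraphs. The answer was known for a number of specific classes. We prove that for every proper minor-closed class in which such graphs exist, their minimum order is $n^{O(1)}$, $n^{\Theta(\log n)}$ or $2^{\Theta(n)}$. The order is exponential whenever the class contains all ladders. If it is not exponential, then it is polynomial exactly when the class excludes a forest.

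We also show that a minor-closed class extends to a proper one with faithful universal graphs of polynomial order if and only if it excludes a ladder and a forest, and we determine the growth rate for every class whose excluded minors are 2-connected.
\end{abstract}

\section{Introduction}

A graph is \emph{subgraph-universal} for a family of graphs if it contains each of them as a subgraph. Minor-closed classes have very economical universal graphs as long as the host is unrestricted. Dujmovi\'c, Gavoille, Joret, Micek, Morin and Wood \cite{DGJ26a,DGJ26b} proved that $n^{1+o(1)}$ vertices suffice for the $n$-vertex graphs of any proper minor-closed class, even if the copies have to be induced.

\paragraph{Faithful universal graphs}
Following Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek \cite{BEG25}, we call a universal graph for a class \emph{faithful} if it belongs to the class. For countable graphs this is the classical requirement. Pach \cite{Pac81} answered a question of Ulam by showing that countable planar graphs have no faithful universal graph; see \cite{DHV85,HMS21,Kri23} for other excluded minors.

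For finite graphs the question is quantitative. Let $u_\cG(n)$ be the minimum order of a graph in $\cG$ that contains every graph of $\cG$ with at most $n$ vertices as a subgraph. This number is finite for all $n$ if and only if $\cG$ has the \emph{joint embedding property}, meaning that any two graphs of $\cG$ are subgraphs of a third. Every class closed under disjoint union has this property. A proper minor-closed class has only $2^{O(n)}$ unlabelled $n$-vertex graphs \cite{BNO24}, so $u_\cG(n)=2^{O(n)}$ for every such class with the joint embedding property.

\paragraph{Known growth rates}
Three behaviours have been observed.
\begin{itemize}
\item The order is polynomial for graphs of treedepth at most $k$ and for graphs of pathwidth at most~1 \cite{BEG25}.
\item It is $n^{\Theta(\log n)}$ for forests, by results of Gol'dberg and Livshits \cite{GL68} and of Chung, Graham and Coppersmith \cite{CGC81}.
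\item It is exponential for outerplanar and for planar graphs \cite{BIL25}, for graphs of treewidth or pathwidth at most $k$ when $k\ge2$, and for $K_t$-minor-free graphs when $t\ge4$ \cite{BEG25}. The main theorem of \cite{BEG25} implies that it is exponential for every proper minor-closed class containing all planar graphs.
\end{itemize}
This leaves the classes of bounded treewidth, where the known arguments depend on an explicit description of the class at hand. Two questions arise.

\begin{problem}\label{pro:rates}
Which growth rates can $u_\cG$ have when $\cG$ is minor-closed?
\end{problem}

\begin{problem}\label{pro:obstructions}
Which graphs prevent a minor-closed class containing them from having faithful universal graphs of polynomial order?
\end{problem}

\subsection{Our results}

Our main result is that the three behaviours above are the only ones.

\begin{theorem}\label{thm:main}
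Let $\cG$ be a proper minor-closed class with the joint embedding property. Then exactly one of the following holds:
\[
u_\cG(n)=n^{O(1)},\qquad u_\cG(n)=n^{\Theta(\log n)},\qquad u_\cG(n)=2^{\Theta(n)}.
\]
If the third alternative fails, then the second holds if and only if $\cG$ contains all forests.
\end{theorem}

In particular, a bound $u_\cG(n)=2^{o(n)}$, even along a subsequence, automatically improves to $n^{O(\log n)}$. One ingredient is the following theorem, which covers all the exponential examples listed above. The \emph{ladder} $L_m$ is the $2\times m$ grid.

\begin{theorem}\label{thm:ladder}
If a proper minor-closed class $\cG$ contains all ladders, then $u_\cG(n)=2^{\Omega(n)}$.
\end{theorem}

For classes that exclude a ladder, we show that $u_\cG$ is exponential precisely when a certain amalgamation property, defined in Section~\ref{sec:amalgamation}, fails. Table~\ref{tab:summary} gives the resulting classification.

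\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|}
\hline
All ladders & Amalgamation & All forests & $u_\cG(n)$ & Example\\
\hline\hline
yes & -- & -- & $2^{\Theta(n)}$ & pathwidth at most 2\\ \hline
no & no & -- & $2^{\Theta(n)}$ & cacti\\ \hline
no & yes & yes & $n^{\Theta(\log n)}$ & $C_4$-minor-free\\ \hline
no & yes & no & $n^{O(1)}$ & treedepth at most $k$\\ \hline
\end{tabular}
\caption{Proper minor-closed classes with the joint embedding property.}
\label{tab:summary}
\end{table}

Our answer to Problem~\ref{pro:obstructions} is that ladders and forests are the only obstructions.

\begin{theorem}\label{thm:superclass}
A minor-closed class is contained in a proper minor-closed class with faithful universal graphs of polynomial order if and only if it excludes a ladder and a forest.
\end{theorem}

A minor-closed class is \emph{addable} if all its excluded minors are 2-connected. For these classes the classification is completely explicit.

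\begin{theorem}\label{thm:addable}
Let $\cG$ be a proper addable minor-closed class. If, for some $b\ge2$, $\cG$ is the class of all graphs whose blocks have at most $b$ vertices, then $u_\cG(n)=n^{\Theta(\log n)}$. Otherwise $u_\cG(n)=2^{\Theta(n)}$. In particular, the order is exponential for $H$-minor-free graphs whenever $H$ is 2-connected and distinct from $C_3$ and $C_4$.
\end{theorem}

\subsection*{Proof technique of the main result}

An edge-maximal graph of $\cG$ is rigid inside any host from $\cG$: a path of the host joining two non-adjacent vertices from the outside could be contracted to a forbidden edge. Rigidity of edge-maximal graphs is also behind the lower bounds of \cite{BIL25,BEG25} for specific classes. As we have no description of the edge-maximal graphs of an arbitrary class, we find suitable ones by extremal choices and by pumping.

For the upper bounds, suppose that $u_\cG$ is not exponential. By Theorem~\ref{thm:ladder} and a theorem of Huynh, Joret, Micek, Seweryn and Wollan \cite{HJM22}, the graphs of $\cG$ decompose recursively along cut vertices. Consider a long chain of blocks whose cut vertices cannot be bypassed within $\cG$. Varying the blocks gives exponentially many chains, and all chains with the same ends in a host use the same cut vertices. If the host is small, then all the variants of a block must appear between the same two vertices somewhere. Hence the variants can be amalgamated. This parallels the role of amalgamation for countable universal graphs \cite{CSS99}.

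We never need to know what an amalgam looks like, since a minimal one is no larger than its constituents put together. What we need is that there are only polynomially many constituents. For this we show that a bounded number of decomposition steps always leads to parts that can be duplicated freely. All such parts fit into a bounded number of hosts, so the count does not build up during the recursion.

\subsection*{Organisation of the paper}

Section~\ref{sec:prel} contains the definitions and tools. The upper bounds are proved in Section~\ref{sec:upper}, and the quasi-polynomial lower bound in Section~\ref{sec:forests}. In Section~\ref{sec:ladders} we prove Theorem~\ref{thm:ladder} and deduce Theorems~\ref{thm:main}, \ref{thm:superclass} and~\ref{thm:addable}. Section~\ref{sec:ccl} lists some open problems.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and logarithms are in base 2. Throughout, $\cG$ is a proper minor-closed class, and all constants may depend on $\cG$. We call $\cG$ \emph{subexponential} if $\liminf_{n\to\infty}\frac1n\log u_\cG(n)=0$.

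A \emph{block} is a connected graph with no cut vertex, and the \emph{blocks of} a graph are its maximal subgraphs of this kind. The \emph{2-treedepth} $\td_2(G)$ is the minimum number of colours in a vertex colouring of $G$ in which every subgraph that is a block sees some colour exactly once. This parameter is monotone under subgraphs, and every block $B$ has a vertex $a$ with $\td_2(B-a)<\td_2(B)$. It follows by induction that the treewidth of $G$ is less than $\td_2(G)$.

\begin{theorem}[\cite{HJM22}]\label{thm:td2}
If $\cG$ excludes a ladder, then the graphs of $\cG$ have bounded 2-treedepth.
\end{theorem}

A graph $G\in\cG$ is \emph{edge-maximal} if $G+xy\notin\cG$ for all distinct non-adjacent $x,y\in V(G)$. A set $I\subseteq V(U)$ is \emph{convex} in $U$ if it contains every induced path of $U$ with both ends in $I$. Equivalently, every path of $U$ with distinct ends in $I$ and no internal vertex in $I$ has adjacent ends. An intersection of convex sets is convex.

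\begin{lemma}\label{lem:convex}
If $G$ is edge-maximal and $G\subseteq U\in\cG$, then $G$ is an induced subgraph of $U$ and $V(G)$ is convex in $U$.
\end{lemma}
\begin{proof}
If $U$ has a path with ends $x,y\in V(G)$ and no internal vertex in $G$, then $G+xy$ is a minor of $U$. So $xy\in E(G)$.
\end{proof}

\paragraph{Pieces}
An \emph{$r$-piece} is a graph with a sequence of $r\ge0$ distinct vertices, its \emph{roots}. The other vertices are \emph{inner}. A piece $Y$ \emph{contains} a piece $X$ with the same number of roots if $X$ embeds in $Y$ as a subgraph, with the $i$th root mapped to the $i$th root. \emph{Rooted minors} are obtained by deleting edges and inner vertices, and contracting edges that have an inner end. The \emph{sum} $X\oplus Y$ of two $r$-pieces is the $r$-piece obtained from their disjoint union by identifying corresponding roots and merging parallel edges.

By the graph minor theorem \cite{RS04}, both belonging to $\cG$ and being edge-maximal can be expressed in monadic second-order logic. Courcelle's recognisability theorem \cite{Cou90} therefore gives the following.

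\begin{theorem}[\cite{Cou90,RS04}]\label{thm:finite}
Call two $r$-pieces $X,Y$ equivalent if, for every $r$-piece $C$, the graph $C\oplus X$ belongs to $\cG$ if and only if $C\oplus Y$ does, and is edge-maximal if and only if $C\oplus Y$ is. For every $r$ there are finitely many equivalence classes.
\end{theorem}

A \emph{residual class} is a set of $r$-pieces of the form $\{X: C\oplus X\in\cG\}$. Residual classes are closed under rooted minors, and by Theorem~\ref{thm:finite} there are finitely many of them for each $r$. The class $\cG$ itself is residual, with $r=0$.

For $r\ge2$ we write the roots of an $r$-piece as $(R,s,t)$, where $R$ consists of the first $r-2$ roots. The \emph{product} $XY$ of two $r$-pieces is obtained by identifying their two copies of $R$, and identifying the root $t$ of $X$ with the root $s$ of $Y$. The latter vertex is the \emph{junction}. It is inner in $XY$, whose roots are $R$, the root $s$ of $X$, and the root $t$ of $Y$. A piece $X$ is \emph{linked} if $X-R$ has an $s$--$t$ path. It is \emph{prime} if moreover no inner vertex lies on all such paths. A piece containing a prime piece is prime.

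To treat both operations at once, let $*$ be the sum or the product. Every piece is \emph{admissible} for the sum, and the linked pieces are \emph{admissible} for the product. Omitting an admissible factor from $X_1*\dots*X_m$, with $m\ge2$, gives a rooted minor. For products this is seen by contracting an $s$--$t$ path of the factor. A residual class is \emph{$*$-closed} if its admissible members are closed under $*$.

\begin{lemma}\label{lem:closed}
Let $W$ be admissible, and suppose that all powers $W^p=W*\dots*W$ lie in a residual class $\cA$. Then there is a $*$-closed residual class $\cL$ with $W\in\cL\subseteq\cA$ such that $W*Y*W\in\cL$ for every $Y\in\cL$.
\end{lemma}
\begin{proof}
Let $\cL\subseteq\cA$ be a minimal residual class containing all powers of $W$. For each $p$, the residual class $\{Y:Y*W^p\in\cL\}$ is contained in $\cL$ and contains all powers of $W$, so it equals $\cL$. It follows that, for admissible $Y\in\cL$, the residual class $\{Z:Y*Z\in\cL\}\subseteq\cL$ contains all powers of $W$. So it also equals $\cL$. These two equalities give the lemma.
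\end{proof}

\section{Polynomial and quasi-polynomial faithful universal graphs}\label{sec:upper}

\subsection{Amalgamation}\label{sec:amalgamation}

Let $\cL$ be a product-closed residual class. For prime $X,Y\in\cL$, write $X\to Y$ if $XY+xy\notin\cL$ for all $x\in V(X)$ and $y\in V(Y)$ that lie outside $R$ and are distinct from the junction.

The \emph{type} of a piece consists of its equivalence class and the set of equivalence classes of the pieces obtained by turning one inner vertex into an additional root. There are finitely many types of $r$-pieces, and whether $X\to Y$ depends only on the types of $X$ and $Y$. So $\to$ defines a finite digraph $\Gamma_\cL$, with loops allowed, on the types of the prime members of $\cL$.

A strong component of $\Gamma_\cL$ that contains a cycle has a period $p$, the greatest common divisor of its cycle lengths. It is partitioned into $p$ classes, which every walk in the component visits in cyclic order. We call these classes the \emph{phases} of $\cL$. If $\ell$ is a large enough multiple of $p$, then any two types in the same phase, equal or not, are joined by a walk of length exactly~$\ell$.

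We say that $\cG$ has the \emph{amalgamation property} if the following holds for every product-closed residual class $\cL$ and every phase $\Phi$ of $\cL$: whenever each of $Y_1,\dots,Y_q\in\cL$ contains a prime piece with type in $\Phi$, some member of $\cL$ contains all of $Y_1,\dots,Y_q$.

\begin{lemma}\label{lem:amalgamation}
If $\cG$ is subexponential, then it has the amalgamation property.
\end{lemma}
\begin{proof}
Let $\cL=\{X:C\oplus X\in\cG\}$, $\Phi$ and $Y_1,\dots,Y_q$ be as above, with $q\ge2$. Let $X_i$ be a prime piece contained in $Y_i$ with type in $\Phi$. For a suitable $\ell\ge2$ and each $i$, there is a sequence of $2\ell$ prime members of $\cL$ with first term $X_1$ and $(\ell+1)$th term $X_i$, in which each term is related by $\to$ to the next and the last is related to $X_1$. Let $W_i$ be the product of this sequence, with the $(\ell+1)$th term replaced by $Y_i$. The $q^m$ \emph{words} $W_{i_1}\cdots W_{i_m}$ belong to $\cL$.

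There is a constant $c$ such that $C\oplus W$ has at most $cm$ vertices for each word $W$. Take a faithful universal graph on $u_\cG(cm)$ vertices. For each embedding of $C$ in it, delete the images of the inner vertices of $C$, and root the rest at the images of the roots. This gives at most $u_\cG(cm)^{|V(C)|}$ members of $\cL$ which together contain all words. Since $\cG$ is subexponential and $u_\cG$ is non-decreasing, we can choose $m$ such that this number is less than $(q/(q-1))^m$. Then some $U\in\cL$ contains more than $(q-1)^m$ words.

\smallskip
We claim that in any copy of a word in $U$, the junctions are exactly the inner vertices separating $s$ from $t$ in $U-R$. Shrink each factor $Y_i$ of the copy back to $X_i$. All factors are prime, so every separating vertex is a junction. Conversely, let $v$ be the junction between consecutive factors $X$ and $X'$, and suppose that an $s$--$t$ path of $U-R$ avoids $v$. Let $Q$ consist of $XX'$, a path from $s$ to $X$ through the earlier factors, and a path from $X'$ to $t$ through the later factors, both avoiding $R$. Our $s$--$t$ path has a subpath that joins the two sides of $v$ in $Q-R$ and has no internal vertex in $Q$. Contract it to an edge, and contract the two paths of $Q$ into $s$ and $t$. The resulting rooted minor of $U$ contradicts $X\to X'$. This proves the claim.

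So all copies have the same junctions, and in the same order, namely their order along a fixed $s$--$t$ path $P$ of $U-R$. As $U$ contains more than $(q-1)^m$ words, some index $i_j$ takes all $q$ values on these words. Hence there are consecutive junctions $v,v'$ such that every $Y_i$ has a copy in $U$ rooted at $(R,v,v')$.

\smallskip
The \emph{core} of $Y_i$ is obtained by deleting those components of $Y_i-R-\{s,t\}$ that are not adjacent to both $s$ and $t$. In the copy of $Y_i$, an inner vertex of the core is joined to each of $v,v'$ by a path avoiding $R$ and the other one. Since $v$ and $v'$ each separate $s$ from $t$, such a vertex lies neither on $sPv$ nor on $v'Pt$. Contracting these two subpaths gives a linked piece $H\in\cL$ that contains all the cores.

Finally, $Y_1\cdots Y_q\,H\,Y_1\cdots Y_q\in\cL$. In each of the $2q$ outer factors, contract an $s$--$t$ path avoiding $R$. Such a path lies in the core. The resulting piece contains $H$, and each deleted component of each $Y_i$ is now available both at $s$ and at $t$, with its edges to $R$. So it contains every~$Y_i$.
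\end{proof}

\subsection{Hosts for sums and products}

A \emph{subpiece} of $X$ is a piece $Y$ whose graph is a subgraph of $X$, such that no inner vertex of $Y$ is a root of $X$ or is incident to an edge of $E(X)\setminus E(Y)$. To \emph{replace} $Y$ by $Y'$ is to delete the edges and inner vertices of $Y$ and to glue $Y'$ on the roots of $Y$.

A \emph{pair} $(X,\cA)$ consists of a residual class $\cA$ and a piece $X\in\cA$. For a subpiece $Y$, let $\cA_Y$ be the set of pieces $Y'$ such that replacing $Y$ by $Y'$ in $X$ gives a member of $\cA$. This is a residual class. A \emph{subpair at $Y$} is any pair $(Y,\cB)$ with $\cB\subseteq\cA_Y$. A subpair of a subpair is a subpair.

The pair $(X,\cA)$ is \emph{tight} if $X+xy\notin\cA$ whenever $x,y$ are distinct, non-adjacent and not both roots. If $G$ is edge-maximal then $(G,\cG)$ is tight, and subpairs of tight pairs are tight.

A \emph{split} of $X$ into \emph{parts} is one of the following, where the parts are edge-disjoint subpieces:
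\begin{enumerate}[(a)]
\item a single part, which includes all inner vertices of $X$ and has at most one of them as a root;
\item an expression $X=X_1\oplus\dots\oplus X_m$ in which each part has an inner vertex;
\item an expression $X=X_1\cdots X_m$ in which each part is prime.
\end{enumerate}
Splits of kind (a) allow us to add a root, to reorder the roots, and to discard edges between roots as well as roots with no inner neighbour. In (b) and (c) we have $m\le|V(X)|$.

A family $\cF$ of pieces \emph{hosts} $(X,\cA)$ if some member of $\cF\cap\cA$ contains $X$. We write $\|\cF\|$ for one plus the maximum order of a member of $\cF$.

\begin{lemma}\label{lem:step}
Suppose that $\cG$ has the amalgamation property. For every $r$ there is a constant $K$ such that the following holds. For every $n\ge2$ and every finite non-empty family $\cF$, there is a family $\cF^+\supseteq\cF$ with
\[
|\cF^+|\le(n|\cF|)^K\qquad\text{and}\qquad\|\cF^+\|\le(n|\cF|)^K\,\|\cF\|
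\]
that hosts every tight pair $(X,\cA)$ with at most $r$ roots and at most $n$ vertices, provided that $X$ has a split for which $\cF$ hosts all subpairs at the parts.
\end{lemma}
\begin{proof}
For a split of kind (a) with part $Y$, replace $Y$ by a member of $\cF\cap\cA_Y$ containing it. The rest of $X$ has at most $r+1$ vertices, so $O(|\cF|)$ pieces arise in this way. We put them all in $\cF^+$.

For the other splits we define an auxiliary family $\cE\supseteq\cF$, using the residual classes $\cL$ with at most $r$ roots. If $\cL$ is sum-closed, we add to $\cE$ the sum of $n$ copies of each member of $\cF\cap\cL$. If $\cL$ is product-closed and $\Phi$ is a phase of $\cL$, consider the members of $\cF\cap\cL$ that contain a prime piece with type in $\Phi$. If there are any, let $H_\Phi\in\cL$ be a minimal piece containing all of them. It exists by the amalgamation property, and it has at most $|\cF|\,\|\cF\|$ vertices. We add to $\cE$ all products $H_{\Phi_1}\cdots H_{\Phi_\ell}$ with $\ell\le n$ in which each phase is the cyclic successor of the previous one. Thus $|\cE|\le|\cF|+O(n)$ and $\|\cE\|=O(n|\cF|\,\|\cF\|)$. We put in $\cF^+$ all sums and all products of at most $K_0$ members of $\cE$, for a large constant $K_0$.

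\smallskip
Let $X=X_1*\dots*X_m$ be a split of kind (b) or (c). We process it from left to right, in rounds. At the start of a round we have an index $i\le m$ and a piece $H$ containing $X_1*\dots*X_{i-1}$, such that
\[
X_i*\dots*X_m\in\cB,\qquad\text{where }\cB=\{Z:H*Z\in\cA\}.
\]
Initially $i=1$, the factor $H$ is absent and $\cB=\cA$. Let $j\ge i$ be the first index such that $j=m$, or $X_j*Z\notin\cB$ for some $Z\in\cB$. Put $T=X_j*\dots*X_m$, and note that $T\in\cB$.

Suppose that $j>i$, and let $W=X_i*\dots*X_{j-1}$. By the choice of $j$, we have $W^p*T\in\cB$ for all $p$. Apply Lemma~\ref{lem:closed} to $W$ and the class $\{Y:Y*T\in\cB\}$, and let $\cL$ be the resulting class. Replacing some consecutive factors of $W$ by a piece $Y\in\cL$ gives a rooted minor of $W*Y*W$, which lies in $\cL$. So the same replacement in $X$ gives a member of $\cA$. This has two consequences.
\begin{itemize}
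\item For $i\le l<j$, the pair $(X_l,\cL)$ is a subpair of $(X,\cA)$. So some member of $\cF\cap\cL$ contains~$X_l$.
\item In case (c), we have $X_l\to X_{l+1}$ for $i\le l<j-1$. Otherwise $X+xy\in\cA$ for some vertices $x$ of $X_l$ and $y$ of $X_{l+1}$ that are non-adjacent in $X$. As $l+1<m$, the vertex $y$ is not a root of $X$, and this contradicts tightness.
\end{itemize}
In case (b), $W$ is therefore contained in the sum $H'\in\cE\cap\cL$ that we added for $\cL$. In case (c), the types of $X_i,\dots,X_{j-1}$ form a walk in $\Gamma_\cL$. The strong components cut this walk into a bounded number of segments, each of which is a single vertex or runs through consecutive phases. So $W$ is contained in a product $H'\in\cL$ of a bounded number of members of $\cE$. In both cases $H*H'*T\in\cA$. If $j=i$, the factor $H'$ is absent.

Now $X_j$ and the class $\{Y:H*H'*Y*X_{j+1}*\dots*X_m\in\cA\}$ form a subpair of $(X,\cA)$. Let $H''\in\cF$ be a member of this class containing $X_j$. If $j=m$, then $H*H'*H''\in\cA$ contains $X$ and we stop. Otherwise we start a new round with the index $j+1$ and the piece $H*H'*H''$. The new class $\cB$ is contained in $\{Z:X_j*Z\in\cB\}$, which is a proper subset of the old one by the choice of~$j$. So the number of rounds is bounded by the number of residual classes, and the final piece belongs to $\cF^+$ if $K_0$ is large enough.
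\end{proof}

\subsection{Reducing to free pairs}

Let $\cZ$ be a set of pairs. A pair \emph{reduces to $\cZ$ in $0$ steps} if it belongs to $\cZ$. A pair $(X,\cA)$ \emph{reduces to $\cZ$ in $d+1$ steps} if
\begin{itemize}
\item some pair $(X,\cA')$ with $\cA'\subseteq\cA$ reduces to $\cZ$ in $d$ steps, or
\item $X$ has a split such that every subpair at a part reduces to $\cZ$ in $d$ steps.
\end{itemize}
Reductions can be composed, and each step adds at most one root. Suppose that a tight pair with at most $r$ roots and at most $n$ vertices reduces in $d$ steps to pairs hosted by $\cF$. Under the amalgamation property, it is then hosted by the family obtained from $\cF$ by $d$ applications of Lemma~\ref{lem:step}, with $r+d$ in place of $r$.

A pair $(X,\cA)$ is \emph{free} if all sums $X\oplus\dots\oplus X$ lie in $\cA$. Pairs with no inner vertex are free. If $\cG$ contains all forests, we call a pair \emph{terminal} if it is free. If $\cG$ excludes a forest, we call a pair \emph{terminal} if it has no inner vertex. The next lemma is purely structural and makes no assumption on $u_\cG$.

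\begin{lemma}\label{lem:reduction}
Suppose that $\cG$ excludes a ladder. For every $r$ there is a constant $d$ such that every pair with at most $r$ roots reduces in $d$ steps to its terminal subpairs.
\end{lemma}
\begin{proof}
Let $(X,\cA)$ be a pair, and in this proof let $R$ denote all its roots. Let $D$ be a connected set of inner vertices with at most one neighbour in $X-R-D$. We write $X_D$ for the subpiece with inner vertex set $D$, whose edges are the edges incident to $D$, and whose roots are $R$ followed by that neighbour if it exists. We prove the following by induction on $j$.
\begin{quote}
\emph{Let $Q$ be an induced subgraph of $X-R$ with $\td_2(Q)\le j$, such that every component of $X-R-V(Q)$ has at most one neighbour in $Q$. Call these components outer. Then $(X,\cA)$ reduces, in a number of steps bounded in terms of $j$ and $|R|$, to its terminal subpairs and its subpairs at the pieces $X_D$ with $D$ outer.}
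\end{quote}
By Theorem~\ref{thm:td2}, the case $Q=X-R$ gives the lemma.

If $X$ has no inner vertex, the pair is terminal. Otherwise we discard the edges between roots and split $X$ into a sum over the components of $X-R$. Components disjoint from $Q$ are outer, which settles the case $j=0$. So assume that $X-R$ is connected and $Q$ is non-empty. Then $Q$ is connected, and every block of $X-R$ that has an edge in $Q$ is contained in $Q$.

A \emph{branch} is a connected set $D$ of inner vertices with exactly one neighbour in $X-R-D$, where this neighbour, the \emph{attachment} of $D$, lies in $Q$. After making one vertex of $Q$ a root, $X$ becomes a sum of pieces $X_D$ with $D$ a branch, unless it has no inner vertex left. So it suffices to reduce each subpair $(X_D,\cB)$ with $D$ a branch. We do this by a second induction, on the number of residual classes contained in $\cB$. A branch disjoint from $Q$ is outer, so assume that $D$ meets $Q$. Let $x$ be its attachment.

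\smallskip
For a branch $D'\subseteq D$, write $\cB_{D'}$ for $\cB_{X_{D'}}$. Contracting a path from $x$ to the attachment of $D'$ shows that $\cB_{D'}\subseteq\cB$. Call $D'$ \emph{full} if it meets $Q$ and $\cB_{D'}=\cB$. The branch $D$ is full, so we can choose a minimal full branch $D'\subseteq D$. Its attachment $x'$ has a neighbour $z\in D'\cap V(Q)$.

Take an $x$--$x'$ path in $Q$ and extend it by the edge $x'z$. Let $B_1,\dots,B_m\subseteq Q$ be the blocks of $X-R$ containing its edges, in order. Then $B_m-x'$ lies in $D'$, and the other blocks are disjoint from $D'$. Each component of $X[D]-\bigcup_iV(B_i)$ is a branch, which we call a \emph{side branch}. Its attachment lies in some $B_i$, and is distinct from $x$ because $D$ is connected.

After making $z$ a root, $X_D$ splits into a product of $m$ prime parts, the $i$th of which consists of $R$, $B_i$ and some side branches attached to $B_i$. In this part we make a vertex $a_i$ with $\td_2(B_i-a_i)<j$ a root, if it is not one already. We then apply the first induction hypothesis, with $B_i$ minus the roots in the role of $Q$. The outer components are side branches. So, after discarding unused roots, $(X_D,\cB)$ reduces in a bounded number of steps to terminal subpairs and to subpairs $(X_S,\cC)$, where $S$ is a side branch and $\cC\subseteq\cB_S\subseteq\cB$.

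\smallskip
Consider such a subpair. If $S$ is outer, there is nothing to do. If $\cC\ne\cB$, the second induction applies. So assume that $S$ is full and $\cC=\cB$. Since $z\notin S$, the minimality of $D'$ gives $S\not\subseteq D'$. Thus $S$ is disjoint from $D'$ and attached to $B_1\cup\dots\cup B_{m-1}$. For any $T\in\cB$, we can replace $X_{D'}$ by $T$ in $X_D$ and contract $B_1\cup\dots\cup B_{m-1}$ into $x$. This shows that $X_S\oplus T\in\cB$. Hence $(X_S,\cB)$ is free, and we are done if $\cG$ contains all forests.

Suppose that $\cG$ excludes a forest. By Lemma~\ref{lem:closed}, there is a sum-closed residual class $\cL$ with $X_S\in\cL\subseteq\cB$. If $\cL\ne\cB$, we pass to $(X_S,\cL)$ and apply the second induction. If $\cL=\cB$, then $\cB$ is sum-closed. As $S$ is full and its attachment is not $x$, the class $\cB$ is also closed under adding a new vertex adjacent to the last root and making it the last root instead. These two operations generate all trees, a contradiction.
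\end{proof}

\subsection{The constructions}

\begin{theorem}\label{thm:upper}
Suppose that $\cG$ excludes a ladder and has the joint embedding and amalgamation properties. Then $u_\cG(n)=n^{O(\log n)}$. If $\cG$ also excludes a forest, then $u_\cG(n)=n^{O(1)}$.
\end{theorem}
\begin{proof}
Fix $n\ge2$. All pairs in this proof are tight and have at most $n$ vertices. Suppose that a family $\cF$ hosts all such pairs with no roots. Every graph of $\cG$ has an edge-maximal supergraph on the same vertex set, so every graph of $\cG$ with at most $n$ vertices is contained in a member of $\cF\cap\cG$. By joint embedding, $u_\cG(n)\le|\cF|\,\|\cF\|$.

If $\cG$ excludes a forest, the terminal pairs with a bounded number of roots are hosted by a fixed finite family. Lemma~\ref{lem:reduction} and a bounded number of applications of Lemma~\ref{lem:step} give $u_\cG(n)=n^{O(1)}$.

\smallskip
Suppose now that $\cG$ contains all forests. Let $w$ bound the treewidth in $\cG$, let $r=2w+2$, and let $d$ be given by Lemma~\ref{lem:reduction}. For each $h\ge0$ we construct a family $\cF_h$ hosting all pairs with at most $r$ roots and fewer than $2^h$ inner vertices, such that
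\begin{equation}\label{eq:rec}
|\cF_h|\le n^{O(1)}\qquad\text{and}\qquad\|\cF_{h+1}\|\le n^{O(1)}\|\cF_h\|,
\end{equation}
with constants independent of $h$. Taking $h=\lfloor\log n\rfloor+1$ then proves the theorem. Let $\cF_0$ consist of all pieces with at most $r$ roots and no inner vertex.

Given $\cF_h$, consider a pair $(X,\cA)$ with at most $r+d$ roots and fewer than $2^{h+1}$ inner vertices. Take a rooted tree-decomposition of $X$ of width at most $w$. For each root of $X$, mark a node whose bag contains it. Mark also a node such that the deletion of its bag leaves no component with more than half of the inner vertices. Close the marked set under lowest common ancestors, and let $S$ be the union of the marked bags. Then $S$ has bounded size, and every component of $X-S$ has fewer than $2^h$ vertices and at most $r$ neighbours. Making all of $S$ roots and splitting into a sum reduces $(X,\cA)$, in a bounded number of steps, to pairs hosted by $\cF_h$. So all these pairs $(X,\cA)$ are hosted by a family $\cF'$ with $|\cF'|\le(n|\cF_h|)^{O(1)}$ and $\|\cF'\|\le(n|\cF_h|)^{O(1)}\|\cF_h\|$.

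For each sum-closed residual class $\cL$ with at most $r+d$ roots, form the sum of all members of $\cF'\cap\cL$, and let $\cF''$ be the family of these sums. If $(X,\cA)$ as above is free, then Lemma~\ref{lem:closed} gives a sum-closed class $\cL$ with $X\in\cL\subseteq\cA$. Since $\cF'$ hosts $(X,\cL)$, the family $\cF''$ hosts $(X,\cA)$. Moreover $|\cF''|=O(1)$ and $\|\cF''\|\le|\cF'|\,\|\cF'\|$.

By Lemma~\ref{lem:reduction}, applying Lemma~\ref{lem:step} to $\cF''$ a total of $d$ times gives a suitable family $\cF_{h+1}$. As $|\cF''|=O(1)$, the resulting bound on $|\cF_{h+1}|$ does not depend on $|\cF_h|$. This proves \eqref{eq:rec}.
\end{proof}

We next construct the classes needed for Theorem~\ref{thm:superclass}. They are a variant of the hosts for bounded pathwidth in \cite{BEG25}. Let $\cP_0$ contain only the graph with no vertices. Let $\cP_{j+1}$ consist of all subgraphs of the graphs obtained from a path $v_0\dots v_m$ by adding, for each $1\le i\le m$, a graph $G_i\in\cP_j$ complete to $v_{i-1}$ and $v_i$.

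\begin{lemma}\label{lem:Pj}
For $j\ge1$, $\cP_j$ is a proper minor-closed class with $u_{\cP_j}(n)=O(n^j)$. If $\cG$ excludes a ladder and a forest, then $\cG\subseteq\cP_j$ for some $j$.
\end{lemma}
\begin{proof}
The class $\cP_j$ is closed under subgraphs and disjoint union, and its graphs have pathwidth less than $2j$. We check closure under contraction by induction. Contracting an edge of $G_i$ keeps $G_i$ in $\cP_j$. Contracting an edge between $G_i$ and the path amounts to deleting a vertex of $G_i$. When $v_{i-1}v_i$ is contracted, $G_i$ can be added to $G_{i+1}$ as a disjoint union, after extending the path if necessary.

A subgraph with at most $n$ vertices meets $V(G_i)\cup\{v_{i-1},v_i\}$ for at most $2n$ indices $i$, and the other indices can be suppressed. So we obtain a faithful universal graph for $\cP_{j+1}$ by taking $m=2n$ and letting each $G_i$ be one for $\cP_j$.

Finally, suppose that a pair reduces in $d$ steps to pairs with no inner vertex. By induction on $d$, its inner vertices induce a graph of $\cP_d$: a split of kind (a) adds at most one vertex, a split of kind (b) is a disjoint union, and in a split of kind (c) the junctions can be placed on the path. So the last statement follows from Lemma~\ref{lem:reduction}.
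\end{proof}

\section{Quasi-polynomial lower bound for classes containing all forests}\label{sec:forests}

Let $F$ be a connected graph with a base vertex $v$. A vertex $x$ \emph{dominates} $y$ if every $v$--$y$ path contains $x$. This is the ancestor relation of a tree on $V(F)$ rooted at $v$, the \emph{dominator tree}. Each block of $F$ consists of one vertex, its \emph{top}, and some children of the top. Given a colouring of $V(F)$, a \emph{fork} is a triple $x,y,y'$ of vertices of the same colour, where $y$ and $y'$ are incomparable descendants of $x$.

\begin{lemma}\label{lem:fork}
If $F$ has a colouring with $c$ colours and no fork, and its blocks have pathwidth at most $p$, then $F$ has pathwidth at most $c(p+3)$.
\end{lemma}
\begin{proof}
We use induction on $c$. The vertices with the colour of $v$ lie on one downward path $v=v_0,v_1,\dots$ of the dominator tree. Let $F_0$ be the union of the blocks whose top is on this path. Order these blocks by their tops and concatenate their path-decompositions, adding $v_i$ and $v_{i+1}$ to the bags of the blocks with top $v_i$. This shows that $F_0$ has pathwidth at most $p+2$.

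The graph $F$ is obtained from $F_0$ by attaching, at each vertex $y$ of $F_0$ off the path, the graph $F_y$ induced by $y$ and its descendants. By induction, $F_y$ has pathwidth at most $(c-1)(p+3)$. For each $y$, insert after some bag containing $y$ the unions of that bag with the successive bags of $F_y$. This gives the bound.
\end{proof}

\begin{theorem}\label{thm:forests}
If $\cG$ excludes a ladder and contains all forests, then $u_\cG(n)=n^{\Omega(\log n)}$.
\end{theorem}
\begin{proof}
Let $k$ bound the 2-treedepth in $\cG$. Consider an edge-maximal graph $G$, a sequence $R$ of at most $k$ of its vertices, and a component of $G-R$ with a base vertex. For a vertex $x$ of this component, let $G_x$ be the subpiece with roots $(R,x)$ formed by the proper descendants of $x$ and the edges incident to them. Colour $x$ with the equivalence class of $G_x$. By Theorem~\ref{thm:finite}, the number of colours is bounded by a constant $c$.

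We first show that some such colouring has a fork. Suppose not. Put $p_1=0$ and $p_{j+1}=c(p_j+3)+1$. We claim that every block $B$ of $G-R$ with $\td_2(B)\le j\le k-|R|$ has pathwidth at most $p_j$. This is clear if $B$ has at most two vertices. Otherwise choose $a$ with $\td_2(B-a)<j$. The blocks of $B-a$ are blocks of $G-R-a$. Also, for a base vertex in $B-a$, domination in $B-a$ agrees with domination in $G-R-a$. So the claim follows from Lemma~\ref{lem:fork} by induction on $j$. One more application of Lemma~\ref{lem:fork} bounds the pathwidth of $G$. This is impossible, as forests have unbounded pathwidth.

\smallskip
Fix $G$, $R$ and a fork $x,y,y'$. Let $E(Y,Y')$ be obtained from $G_x$ by replacing $G_y$ by $Y$ and $G_{y'}$ by $Y'$. If $Y$ and $Y'$ are equivalent to $G_x$, then so is $E(Y,Y')$. We define a piece $T_\sigma$ for each finite sequence $\sigma$ of non-negative integers. For the empty sequence, $T_\sigma=G_x$. For $\sigma=(i,\sigma')$, the piece $T_\sigma$ is obtained from $E(T_{\sigma'},T_{\sigma'})$ by applying the map $Y\mapsto E(Y,G_x)$ exactly $i$ times. Let $G^\sigma$ be obtained from $G$ by replacing $G_x$ by $T_\sigma$. This graph is edge-maximal. For each of the $2^{h^2}$ sequences $\sigma\in\{0,\dots,2^h-1\}^h$, it has $O(4^h)$ vertices.

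Suppose that $U\in\cG$ has $N$ vertices and contains all these graphs, and fix a copy of each. There are at most $N^{k+1}$ possibilities for the images of $R$ and $x$. Consider the copies with given images, and let $\mathbb T$ be the dominator tree of the component of $U-R$ with base vertex $x$. Domination is determined by induced paths. So by Lemma~\ref{lem:convex}, each vertex of $T_\sigma-R$ has the same dominators in $U-R$ as in $T_\sigma-R$. In other words, the dominator tree of $T_\sigma-R$ is a subtree of $\mathbb T$ with the same root.

As in a heavy path decomposition \cite{ST83}, select for each non-leaf node of $\mathbb T$ one edge to a child with the most descendants, and call all other edges \emph{light}. A downward path has at most $\log N$ light edges. Given $\sigma=(i,\sigma')$, walk down from $x$ through the $i$ added copies of $E$, to the copy of $E(T_{\sigma'},T_{\sigma'})$. The paths towards the two copies of $T_{\sigma'}$ diverge at some node, and at least one of the two edges by which they leave that node is light. Mark such an edge, follow it to the corresponding copy of $T_{\sigma'}$, and repeat. After $h$ rounds we reach a node $z$.

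Record $z$, the set of marked edges among the light edges above $z$, and the $h$ choices between $y$ and $y'$. There are at most $N\cdot N\cdot2^h$ possible records. Each added copy of $E$ increases the depth by the same positive constant, so the depths of the marked edges and the $h$ choices determine $\sigma$. Hence $2^{h^2}\le N^{k+3}2^h$. Taking $h=\frac12\log n-O(1)$ completes the proof.
\end{proof}

\section{Exponential lower bound for classes containing all ladders}\label{sec:ladders}

In Sections~\ref{sec:strips} and~\ref{sec:words} we assume that $\cG$ contains all ladders. Let $L_m^a$ be the ladder $L_m$ together with $a$ further vertices, each complete to the first of its two $m$-vertex rails. Since $\cG$ excludes a complete bipartite graph, there is a largest $a\ge0$ such that $L_m^a\in\cG$ for all $m$. We fix this $a$, and an integer $D$ with
\begin{equation}\label{eq:D}
L_D^{a+1}\notin\cG.
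\end{equation}

\subsection{Strips without long chords}\label{sec:strips}

A \emph{strip} consists of the following.
\begin{itemize}
\item A path, called the \emph{top path}, partitioned into consecutive subpaths called \emph{fans}.
\item For each fan, a vertex complete to it, called its \emph{hub}. Hubs of consecutive fans are adjacent.
\item A set $R$ of $a$ further vertices, complete to the top path.
\item Some additional edges between vertices of the top path, called \emph{chords}.
\end{itemize}
Contracting the edge between two hubs \emph{merges} their fans and gives another strip.

The \emph{depth} of a fan is the largest $d$ for which it has vertices $x_1<\dots<x_d<y_d<\dots<y_1$, in the order of the path, with each $x_iy_i$ an edge. A \emph{nest} of depth $d$ is a path on exactly these $2d$ vertices together with the edges $x_iy_i$. It is isomorphic to $L_d$. So by \eqref{eq:D}, the fans of strips in $\cG$ have depth less than $D$.

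Fix the largest $d$ such that $\cG$ has strips with arbitrarily many fans of depth at least $d$. Merging fans in pairs in $L_{2m}^a$ shows that $d\ge1$. By taking minors, $\cG$ contains, for each $m$, the strip with $m$ fans, each a nest of depth $d$, and no other chords. Put $c=4d$.

\begin{lemma}\label{lem:frame}
There are constants $m_0$ and $\zeta$ such that the following holds. Let $S$ be a strip with at least $m_0$ fans, each a concatenation of nests of depth $d$, and with no other chords. Then $S$ is a subgraph of an edge-maximal graph $G$ with exactly $\zeta$ further vertices, such that any two vertices of the top path that are adjacent in $G$ are at distance at most $c$ along the top path.
\end{lemma}
\begin{proof}
Call a strip \emph{regular} if it has the following three properties. Each fan is a concatenation of nests of depth $d$, called \emph{cells}. Each chord that does not belong to a cell is \emph{long}, meaning that a whole cell lies strictly between its ends. No fan contains ends of two different long chords. A fan containing no end of a long chord is \emph{clean}.

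We claim that the regular strips in $\cG$ have a bounded number of long chords. Otherwise, by Ramsey's theorem, they have arbitrarily large sets of long chords that are pairwise nested, pairwise crossing, or span pairwise disjoint subpaths. In the first two cases, $D$ of these chords and two subpaths of the top path form a subdivision of $L_D$. Merging all fans then contradicts \eqref{eq:D}. In the third case, merge the fans spanned by each chord. This gives arbitrarily many fans of depth at least $d+1$, contrary to the choice of $d$.

So there is a largest $b\ge0$ such that, for every $m$, some regular strip in $\cG$ has $b$ long chords and a run of $m$ consecutive clean fans. Choose $m_1$ such that no regular strip in $\cG$ has $b+1$ long chords and $m_1$ consecutive clean fans, and put $m_0=3m_1+2$.

Take a regular strip in $\cG$ with $b$ long chords and a run of $m$ clean fans. Outside this run, merge consecutive clean fans. Then, within each fan, contract each maximal sequence of cells containing no end of a long chord to a single cell. The strip remains regular. The run now consists of $m$ fans with one cell each, and the part outside the run, which we call the \emph{frame}, has bounded size. One frame occurs for infinitely many $m$. We fix it, and let $\zeta$ be its number of vertices outside $R$.

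Inserting $S$ into this frame in place of the run gives a graph of $\cG$, because $S$ can be obtained from a long enough run by merging fans and contracting cells. Let $G$ be an edge-maximal supergraph on the same vertex set. An edge of $G$ joining two vertices at distance more than $c$ on the top path of $S$ would be a further long chord, and would leave $m_1$ consecutive clean fans. This contradicts the choice of $m_1$.
\end{proof}

\subsection{Recovering the lengths of the fans}\label{sec:words}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Put
\[
M=4D+5,\qquad \ell_1=c(2c^2+1),\qquad \ell_2=2cM\ell_1,\qquad \ell_3=2cM\ell_2 .
\]
Let $N\ge m_0$, and consider the $3\cdot2^{N-1}$ words $w\in\{1,2,3\}^N$ in which consecutive letters differ. The strip of $w$ has one \emph{group} of $M$ consecutive fans for each letter of $w$. A fan belonging to a letter $j$ is a concatenation of nests of depth $d$ with $\ell_j$ vertices in total. Let $G_w$ be the edge-maximal graph given by Lemma~\ref{lem:frame} for this strip. It has $O(N)$ vertices. They are partitioned into the top path, the set of hubs, and a set $Z\supseteq R$ of $a+\zeta$ vertices.

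Suppose that $U\in\cG$ contains copies of $G_w$ and $G_{w'}$ that have the same set $Z$, and whose top paths $P$ and $P'$ have the same first vertex and the same last vertex. We show that $w=w'$. It follows that a graph $U\in\cG$ containing every $G_w$ satisfies $|V(U)|^{a+\zeta+2}\ge2^N$, which proves the theorem.

\medskip\noindent\emph{The hubs coincide.}
By Lemma~\ref{lem:convex}, both copies are induced and $I=V(G_w)\cap V(G_{w'})$ is convex. The ends of $P$ lie in $I$. Two vertices of $I$ that are consecutive along $P$ are adjacent by convexity, so they are at distance at most $c$ along $P$. Hence any $c$ consecutive vertices of $P$ include a vertex of $I$, and the same holds for $P'$.

Let $B$ and $B'$ be the two sets of hubs. Every hub has two non-adjacent neighbours in $I$, one near each end of its fan. So $B\cup B'\subseteq I$. A hub in $B'\setminus B$ therefore lies on $P$, and has at most $2c$ neighbours on $P$. Its fan in $P'$ contains at least $\ell_1/c\ge2c+2$ vertices of $I$, so at least two of them belong to $B\setminus B'$. As fans are disjoint, $|B\setminus B'|\ge2|B'\setminus B|$. Since $|B|=|B'|$, we get $B=B'$.

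\medskip\noindent\emph{The top paths are synchronised.}
Let $J=I\setminus(B\cup Z)=V(P)\cap V(P')$. Number the vertices of $J$ from $1$ to $|J|$ along $P$, and also along $P'$. Write $\pi(v)$ and $\pi'(v)$ for the two positions of $v$. Vertices that are consecutive in one numbering are adjacent, so their positions in the other numbering differ by at most $c$. We claim that
\begin{equation}\label{eq:sync}
|\pi(v)-\pi'(v)|\le c^2\qquad\text{for all }v\in J.
\end{equation}
This is clear for the common last vertex. For any other $v$, let $A=\{x\in J:\pi'(x)\le\pi'(v)\}$. Suppose that $x\in A$ and $y\notin A$ are consecutive for $\pi$. Then $\pi'(v)-\pi'(x)\le c-1$, and so $|\pi(x)-\pi(v)|\le c(c-1)$. Thus, along the numbering $\pi$, membership in $A$ changes only between positions at distance less than $c^2$ from $\pi(v)$. The set $A$ contains the first vertex and not the last. So $|A|=\pi'(v)$ differs from $\pi(v)$ by at most $c^2$, which proves \eqref{eq:sync}.

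\medskip\noindent\emph{The words coincide.}
To each fan of $G_w$ associate the interval of $\pi$-positions of its vertices in $J$, and do the same for $G_{w'}$ with $\pi'$. This gives two partitions of $\{1,\dots,|J|\}$ into intervals. An interval belonging to a letter $j$ has between $\ell_j/c$ and $\ell_j$ elements. In particular, it is longer than the union of a whole group belonging to a smaller letter.

Each interval of one partition meets at most $2D+1$ intervals of the other. Suppose to the contrary that, say, the interval of a fan $f'$ of $G_{w'}$ contains the intervals of $2D$ consecutive fans of $G_w$. Each of these intervals has at least $2c^2+1$ elements, so by \eqref{eq:sync} each of these fans has a vertex in $f'$. Among them, choose $D$ consecutive fans whose hubs are distinct from the hub of $f'$, and contract each to a single vertex. With their hubs, the set $R$ of $G_w$ and the hub of $f'$, they form $L_D^{a+1}$. This contradicts \eqref{eq:D}.

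Now consider a group of $G_w$, belonging to a letter $j$. Its middle $M-2=4D+3$ intervals cannot be covered by two intervals of $G_{w'}$. So their union contains the interval of a fan $f'$ of $G_{w'}$. Let $j'$ be the letter of $f'$. We cannot have $j'>j$, since the interval of $f'$ would be too long. If $j'<j$, then the whole group of $f'$ is shorter than each interval of our group. It would then be covered by two of these intervals, which is impossible as $M>4D+2$. So $j'=j$.

The fans $f'$ obtained for the successive groups of $G_w$ appear in order. They lie in distinct groups of $G_{w'}$, because consecutive letters of $w$ differ. Thus $w$ is a subsequence of $w'$, and as both words have length $N$, they are equal.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cG$ is not subexponential, then $u_\cG(n)=2^{\Omega(n)}$ by definition, and so $u_\cG(n)=2^{\Theta(n)}$. Otherwise $\cG$ excludes a ladder by Theorem~\ref{thm:ladder}, and has the amalgamation property by Lemma~\ref{lem:amalgamation}. Theorems~\ref{thm:upper} and~\ref{thm:forests} now give the result. The same four statements justify Table~\ref{tab:summary}.
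\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superclass}]
By Theorems~\ref{thm:ladder} and~\ref{thm:forests}, a proper minor-closed class with faithful universal graphs of polynomial order excludes a ladder and a forest, and hence so do its subclasses. The converse is Lemma~\ref{lem:Pj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addable}]
First let $\cG$ be the class of graphs whose blocks have at most $b$ vertices. The lower bound is Theorem~\ref{thm:forests}. For the upper bound, let $Q_0$ be a single root vertex. Let $Q_h$ be a chain of $n$ copies of $K_b$, glued at distinct cut vertices and rooted at a non-cut vertex of the first copy, with $n$ copies of $Q_{h-1}$ attached by their roots at every vertex. Consider a connected rooted graph of $\cG$ with at most $n$ vertices, fewer than $2^h$ of which are inner. Grow a chain of blocks from the root, always into the remaining component with at least $2^{h-1}$ vertices, until there is no such component. By induction, the graph is contained in $Q_h$. So $n$ disjoint copies of $Q_{\lceil\log n\rceil}$ form a faithful universal graph, of order $n^{O(\log n)}$.

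\smallskip
Conversely, let $\cG$ be addable and subexponential. Then it has bounded 2-treedepth and the amalgamation property. A graph belongs to $\cG$ if and only if all its blocks do. So the 2-pieces whose graph lies in $\cG$ form a product-closed residual class, and we use the relation $\to$ of this class. We observe the following.
\begin{itemize}
\item[($\dagger$)] Let $B$ be an edge-maximal block. Let $X$ be $B$ rooted at two non-adjacent vertices $s,t$, and let $Y$ be $B$ rooted at two adjacent vertices. Then $X\to X$, $X\to Y$ and $Y\to X$ cannot all hold.
\end{itemize}
Indeed, the types of $X$ and $Y$ would lie in the same phase, and a piece containing both would contain $B+st$. Say that two blocks glued at a vertex can be \emph{merged} if adding some edge turns their union into a block that belongs to $\cG$. By ($\dagger$), if an edge-maximal block is not complete, then two copies of it, suitably glued, can be merged.

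If the blocks in $\cG$ have maximum order $b<\infty$, then an edge-maximal block of order $b$ is complete. So $\cG$ is the class of all graphs whose blocks have at most $b$ vertices.

Suppose now that the blocks in $\cG$ have unbounded order. Let $k$ be the largest 2-treedepth attained by infinitely many of them. Choose $N$ such that $K_{N-1}\notin\cG$ and all blocks in $\cG$ with at least $N$ vertices have 2-treedepth at most $k$. Take an edge-maximal block $B$ with at least $N$ vertices and $\td_2(B)=k$. Two copies of $B$ glued at some vertex $v$ can be merged. Let $B^*$ be an edge-maximal supergraph of the result on the same vertex set. For $x\ne v$, the graph $B^*-x$ contains $B$, so $\td_2(B^*-x)=k$. Choose non-adjacent vertices $s,t\ne v$ in $B^*$. By ($\dagger$), we can merge two copies of $B^*$ glued at a vertex that is $s$ or $t$ in one of them. The resulting block still has 2-treedepth at least $k$ after the deletion of any vertex. So its 2-treedepth exceeds $k$, a contradiction.

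\smallskip
Finally, suppose that $H$ is 2-connected and that the $H$-minor-free graphs are those whose blocks have at most $b$ vertices. Then $H$ is a minor of $C_{b+1}$ but not of $K_b$, so $H=C_{b+1}$. As $K_{2,b}$ has no cycle of length more than 4, we have $b\le3$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

\subsection{Induced and near-faithful universal graphs}

Theorems~\ref{thm:ladder} and~\ref{thm:forests} also apply to faithful induced-universal graphs, since these are subgraph-universal. Our upper bounds begin by passing to an edge-maximal supergraph, so they do not apply to induced copies.

Theorem~\ref{thm:ladder} depends on the host lying in the same class. By \cite{BEG25}, every class of bounded treewidth has polynomial hosts of larger bounded treewidth, whereas planar graphs need exponential hosts in every proper minor-closed class. So grids are the obstruction to finding small hosts in a larger class, while ladders already rule out a larger class with small hosts of its own.

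\subsection{Open problems}

\begin{problem}
Does Theorem~\ref{thm:main} hold for faithful induced-universal graphs?
\end{problem}

The amalgamation property is an exact criterion, but it quantifies over arbitrarily large sets of pieces. Beyond addable classes, we have not turned it into a finite test.

\begin{problem}
Given the excluded minors of a class $\cG$ with the joint embedding property, can one decide which alternative of Theorem~\ref{thm:main} holds?
\end{problem}

Lemma~\ref{lem:convex} fails when the host comes from a larger class, so the following would need a different approach.

\begin{problem}
Let $\cG\subseteq\cG'$ be proper minor-closed classes. If the $n$-vertex graphs of $\cG$ have a subgraph-universal graph of order $2^{o(n)}$ in $\cG'$, do they have one of quasi-polynomial order in~$\cG'$?
\end{problem}

\begin{thebibliography}{DGJ$^+$26b}
\small

\bibitem[BEG$^+$25]{BEG25}
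P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud and A.~Wesolek.
Faithful universal graphs for minor-closed classes.
arXiv:2504.19582, 2025.

\bibitem[BIL$^+$25]{BIL25}
H.~Bergold, V.~Ir\v{s}i\v{c}, R.~Lauff, J.~Orthaber, M.~Scheucher and A.~Wesolek.
Subgraph-universal planar graphs for trees.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2025)}, pages 62--75. arXiv:2409.01678.

\bibitem[BNO$^+$24]{BNO24}
\'E.~Bonnet, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, S.~Siebertz and S.~Thomass\'e.
Twin-width and permutations.
\emph{Log. Methods Comput. Sci.}, 20(3), 2024.

\bibitem[CGC81]{CGC81}
F.~R.~K.~Chung, R.~L.~Graham and D.~Coppersmith.
On trees which contain all small trees.
In \emph{The Theory and Applications of Graphs}, pages 265--272. Wiley, 1981.

\bibitem[Cou90]{Cou90}
B.~Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
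\emph{Inform. and Comput.}, 85(1):12--75, 1990.

\bibitem[CSS99]{CSS99}
G.~Cherlin, S.~Shelah and N.~Shi.
Universal graphs with forbidden subgraphs and algebraic closure.
\emph{Adv. in Appl. Math.}, 22(4):454--491, 1999.

\bibitem[DGJ$^+$26a]{DGJ26a}
V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood.
Adjacency labelling for proper minor-closed graph classes.
arXiv:2605.06616, 2026.

\bibitem[DGJ$^+$26b]{DGJ26b}
V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood.
You can have it all: small sparse induced-universal graphs for minor-closed classes.
arXiv:2611.14194, 2026.

\bibitem[DHV85]{DHV85}
R.~Diestel, R.~Halin and W.~Vogler.
Some remarks on universal graphs.
\emph{Combinatorica}, 5:283--293, 1985.

\bibitem[GL68]{GL68}
M.~K.~Gol'dberg and \'E.~M.~Livshits.
On minimal universal trees.
\emph{Math. Notes Acad. Sci. USSR}, 4:713--717, 1968.

\bibitem[HJM$^+$22]{HJM22}
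T.~Huynh, G.~Joret, P.~Micek, M.~T.~Seweryn and P.~Wollan.
Excluding a ladder.
\emph{Combinatorica}, 42:405--432, 2022. arXiv:2002.00496.

\bibitem[HM\v{S}$^+$21]{HMS21}
T.~Huynh, B.~Mohar, R.~\v{S}\'amal, C.~Thomassen and D.~R.~Wood.
Universality in minor-closed graph classes.
arXiv:2109.00327, 2021.

\bibitem[Kri23]{Kri23}
T.~Krill.
Universal graphs with forbidden wheel minors.
arXiv:2309.12473, 2023.

\bibitem[Pac81]{Pac81}
J.~Pach.
A problem of Ulam on planar graphs.
\emph{European J. Combin.}, 2(4):357--361, 1981.

\bibitem[RS04]{RS04}
N.~Robertson and P.~D.~Seymour.
Graph minors. XX. Wagner's conjecture.
\emph{J. Combin. Theory Ser. B}, 92(2):325--357, 2004.

\bibitem[ST83]{ST83}
D.~D.~Sleator and R.~E.~Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
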